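\documentclass[aps,prxquantum,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\proj}[1]{|{#1}\rangle\langle{#1}|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Closed-form exchange-only CNOT sequences with reduced gate times in linear and two-dimensional spin arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CNOT gate between two exchange-only qubits must be assembled from many exchange pulses, and their total duration affects the error of the gate.
The shortest reported durations for exact sequences were obtained by reinforcement learning.
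We improve on them in all three spin arrangements for which they were obtained.
In units of $\pi/J$, the sequential gate time falls from $20$ to $17.48$ and from $24$ to $18.12$ for the two linear arrangements, and from $20$ to $13.12$ for a two-by-three array.
The parallel gate time falls from $13.89$ to $12.27$ on the chain and to $10.62$ on the array.
A change of sign convention for the logical basis adds at most one unit to these sequential times and nothing to these parallel times.
All sequences are exact, independent of the gauge spins, and derived in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Spins in semiconductor quantum dots can be operated with voltage pulses alone if each logical qubit is stored in three spins~\cite{bacon2000,divincenzo2000}.
The only physical operation is then a power SWAP$^\alpha$ of the swap of two neighboring spins, which takes a time $\alpha\pi/J$ at exchange strength $J$.
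Universal logic has been demonstrated in this scheme~\cite{weinstein2023}.
Its main cost is the length of the two-qubit gates.
Since exchange cannot be run backwards, even a small negative rotation takes almost a full period, $\alpha\approx2$.

We consider two qubits $A$ and $B$ with spins $A_1,A_2,A_3$ and $B_1,B_2,B_3$.
Within each qubit, spin 2 is coupled to spins 1 and 3.
Following Ref.~\cite{ivanova2024}, we distinguish three arrangements.
The ``11'' chain has the additional bond $A_1B_1$, the ``33'' chain has the bond $A_3B_3$, and the 2D arrangement has all three bonds $A_jB_j$.
The sequential time $T_s$ is the sum of all pulse durations, also known as the total exchange angle.
The parallel time $T_p$ is the duration when pulses on disjoint pairs may overlap.

The first exchange-only CNOT required a fixed total spin~\cite{divincenzo2000}.
Fong and Wandzura (FW) removed this requirement with a 22-pulse sequence~\cite{fong2011}, from which the gates of current processors are still derived~\cite{hrl2026}.
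Setiawan \textit{et al.}\ found a network of twelve $\sqrt{\rm SWAP}$ pulses for fully connected spins, and obtained locally equivalent gates in other geometries by inserting swaps~\cite{setiawan2014}.
Zeuch and Bonesteel explained the FW gate as a product of three controlled four-spin operations~\cite{zeuch2016} and extended it to other phase gates~\cite{zeuch2020}.
Van Meter and Knill constructed approximate gates~\cite{vanmeter2019}.

Ivanova-Rohling, Rohling, and Burkard minimized the gate time of exact sequences by reinforcement learning (RL)~\cite{ivanova2024}.
They reached $T_s=20$ and $T_p=13.89$ for ``11'', $T_s=24$ for ``33'', and at best $T_s=20$ and $T_p=15$ for 2D.
To our knowledge these figures have not been lowered since.
Chadwick \textit{et al.}\ later optimized the insertion of swaps for 450 layouts, with the number of pulses as the objective~\cite{chadwick2024}.
Heinz \textit{et al.}\ replaced three-spin subsequences of the FW gate by simultaneous pulses on adjacent bonds, but on the chain found no overall gain in time~\cite{heinz2025}.

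In this paper we lower each of the CNOT times of Ref.~\cite{ivanova2024} without enlarging the set of allowed operations.
Section~\ref{sec:methods} describes the construction and Sec.~\ref{sec:results} gives the sequences.
Their relation to earlier work is discussed in Sec.~\ref{sec:discussion}, and the derivations are collected in the appendices.

\section{Methods}
\label{sec:methods}

\subsection{Pulses and target gate}

Let $P_{ij}$ swap spins $i$ and $j$. Up to a global phase, a pulse of duration $\alpha\ge0$ is
\begin{equation}
U_{ij}(\alpha)=\tfrac12(1+P_{ij})+\tfrac12e^{i\pi\alpha}(1-P_{ij}).
\label{eq:pulse}
\end{equation}
All times are in units of $\pi/J$.
Pulses that share a spin never overlap.
Other pulses need not start together: cutting them at all start and end times gives ordinary time steps whose lengths add up to $T_p$.

The spin-$\frac12$ states of three spins factor into a logical qubit and a gauge spin.
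We use the logical basis of Ref.~\cite{ivanova2024},
\begin{equation}
\ket0=\frac{\ket{010}-\ket{100}}{\sqrt2},\quad
\ket1=\frac{2\ket{001}-\ket{010}-\ket{100}}{\sqrt6},
\end{equation}
and write $\ket\pm=(\ket0\pm\ket1)/\sqrt2$.
The opposite sign of $\ket1$ is also in use~\cite{setiawan2014}, and it changes which physical operation is called CNOT.
We therefore treat both
\begin{equation}
\CNOT_\pm=\proj0_A\otimes1\pm\proj1_A\otimes\sigma_x .
\end{equation}
The two gates differ by one swap of $A_1$ and $A_2$.
A sequence is \emph{exact} if, up to a global phase, it applies this gate to the logical qubits and the identity to both gauge spins.
The FW distance to the target, used in Ref.~\cite{ivanova2024}, then vanishes.

\subsection{Entangling cores}

Each sequence consists of an entangling core surrounded by single-qubit pulses.
The core acts on all three spins of one qubit and on two spins $x,y$ of the other.
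Table~\ref{tab:cores} lists three cores, all obtained by inserting swaps into the twelve-pulse network of Ref.~\cite{setiawan2014}.
The core $\cC$ is that of the inverse FW sequence, while $\cD$ and $\cD'$ use the bonds of the 2D array.
Their action is determined in Appendix~\ref{app:cores}.

\begin{table*}
\caption{First halves of the three cores.
Each row gives the bond, the duration $\alpha$, the start time $t$, and the labels of the spins that undergo a $\sqrt{\rm SWAP}$.
The last two rows are the central pulses and occur once.
Every other pulse is repeated, in reverse order, with start time $T_p-t-\alpha$.
Initially the chain sites $1,\dots,5$ hold $y,x,b,c,a$.
In the 2D array the sites $A_1,A_2,B_1,B_2,B_3$ hold $y,x,c,b,a$.}
\label{tab:cores}
\begin{ruledtabular}
\begin{tabular}{cccc|cccc|cccc}
\multicolumn{4}{c|}{$\cC$: $T_s=15$, $T_p=10.5$}&
\multicolumn{4}{c|}{$\cD$: $T_s=11$, $T_p=9.5$}&
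\multicolumn{4}{c}{$\cD'$: $T_s=13$, $T_p=8.5$}\\
bond&$\alpha$&$t$&spins&bond&$\alpha$&$t$&spins&bond&$\alpha$&$t$&spins\\
\hline
23&3/2&0&$xb$   &$A_2B_2$&1/2&0&$xb$   &$A_2B_2$&1/2&0&$xb$\\
34&1&1.5&       &$B_1B_2$&1/2&0.5&$bc$ &$A_3B_3$&1&0&\\
23&1/2&2.5&$bc$ &$A_2B_2$&1&1&         &$B_1B_2$&1/2&0.5&$bc$\\
45&1/2&2.5&$xa$ &$B_2B_3$&1/2&2&$xa$   &$A_2A_3$&1/2&1&$xa$\\
34&1/2&3&$xc$   &$B_1B_2$&1/2&2.5&$xc$ &$A_1B_1$&1&1&\\
12&1&3&         &$B_2B_3$&1&3&         &$A_1A_2$&1/2&2&$xc$\\
45&1&3.5&       &$A_1B_1$&1/2&3&$yc$   &$A_1B_1$&1/2&2.5&$yc$\\
23&1/2&4&$yc$   &&&&                   &$A_2A_3$&1&2.5&\\
\hline
12&1/2&5&$yb$   &$A_1A_2$&1/2&4.5&$yb$ &$B_1B_2$&1/2&4&$yb$\\
34&3/2&4.5&$ca$ &$B_1B_2$&3/2&4&$ca$   &$A_1A_2$&3/2&3.5&$ca$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{A rotation with negative cost}

The first three pulses of $\cC$ can absorb a backward rotation.
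With $\delta=\arctan(4/3)/\pi=0.29517$, we show in Appendix~\ref{app:identities} that
\begin{multline}
U_{23}(\tfrac12)\,U_{34}(1)\,U_{23}(\tfrac32)\,U_{34}(-\delta)\\
=U_{34}(1-\delta)\,U_{23}(\tfrac12)\,U_{34}(\tfrac12)\,U_{23}(1).
\label{eq:short}
\end{multline}
The right-hand side contains only positive durations, with sum $3-\delta$.
The rotation $U_{34}(-\delta)$, which would normally cost $2-\delta$, therefore shortens the sequence by $\delta$.
The transposed identity applies at the end of the core.
This defines two further cores,
\begin{equation}
\cC_1=\cC\,U_{34}(-\delta),\qquad
\cC_2=U_{34}(-\delta)\,\cC\,U_{34}(-\delta),
\end{equation}
with $T_s=15-\delta$ and $15-2\delta$.
Each replacement delays the rest of the schedule by $\frac12-\delta$, so that $T_p=11-\delta$ and $11.5-2\delta$, respectively.

\subsection{Choice of the single-qubit pulses}

The usual way to turn a core into a CNOT is to apply a basis change $L$ and undo it pulse by pulse.
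A pulse and its inverse always cost two units together.
However, pulses are symmetric matrices, so running a list of pulses backwards gives $L^{T}$ at the same cost as $L$.
In most of our sequences we choose $L$ so that $L^T$ is the required closing operation.

We also choose which qubit contributes the pair $x,y$.
In the ``33'' chain it is cheaper to take this pair from the target.
The same choice lowers $T_p$ in the ``11'' chain, because $y$ idles for three units at both ends of $\cC$, and long single-qubit pulses fit into these intervals.

\section{Results}
\label{sec:results}

Table~\ref{tab:sequences} defines six sequences.
The decimals are rounded values of the closed expressions in Appendix~\ref{app:sequences}, where we prove the following statement.

\begin{theorem}
\label{th:main}
Sequences I--VI are exact realizations of the gates listed in Table~\ref{tab:times}, with the times given there.
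For each of them, the gate with the opposite sign is obtained by adding one swap on $A_1A_2$.
This increases $T_s$ by one and, except for sequence IV, leaves $T_p$ unchanged.
\end{theorem}

\begin{table*}
\caption{The CNOT sequences, in time order from left to right.
$A_{ij}(\alpha)$ is a pulse of duration $\alpha$ on $A_iA_j$, and likewise for $B$.
For the chain cores we list the dots that serve as sites $1,\dots,5$.
``Reversed'' means the opening pulses in reverse order, with unchanged durations.}
\label{tab:sequences}
\begin{ruledtabular}
\begin{tabular}{llll}
&opening pulses&core&closing pulses\\
\hline
I&$B_{12}(0.4068)$, $B_{23}(0.8048)$&$\cC_1$ on $A_2A_1B_1B_2B_3$&$B_{12}(1.1450)$, $B_{23}(0.1325)$, $B_{12}(0.2849)$\\[2pt]
II&$B_{23}(1/2)$, $B_{12}(0.2972)$, $B_{23}(0.2677)$, $B_{12}(0.2972)$&$\cC$ on $A_2A_1B_1B_2B_3$&reversed\\[2pt]
III&$A_{23}(1/2)$;&$\cC$ on $B_2B_1A_1A_2A_3$&$A_{23}(1/2)$;\\
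&$B_{12}(0.3041)$, $B_{23}(1.3918)$&&$B_{23}(1.7694)$, $B_{12}(0.3041)$, $B_{23}(1.1612)$\\[2pt]
IV&$A_{12}(0.2105)$, $A_{23}(0.7323)$, $A_{12}(0.1201)$;&$\cC_2$ on $B_2B_3A_3A_2A_1$&reversed\\
&$B_{23}(0.5494)$, $B_{12}(0.1932)$, $B_{23}(0.0494)$&&\\[2pt]
V&$B_{12}(0.2078)$, $B_{23}(0.4215)$, $B_{12}(0.4311)$&$\cD$&reversed\\[2pt]
VI&as in V&$\cD'$&reversed\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table}
\caption{Gate times in units of $\pi/J$.
The RL rows give the best value of each quantity in Ref.~\cite{ivanova2024}.
The 2D array contains the ``11'' chain, so its benchmark for $T_p$ is $13.89$, although the 2D search itself reached only $15$.}
\label{tab:times}
\begin{ruledtabular}
\begin{tabular}{llcccc}
layout&sequence&gate&pulses&$T_s$&$T_p$\\
\hline
``11''&RL&&22&20&13.89\\
&I&$\CNOT_-$&24&\textbf{17.48}&12.67\\
&II&$\CNOT_+$&26&\textbf{17.72}&13.22\\
&III&$\CNOT_+$&25&20.93&\textbf{12.27}\\
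\hline
``33''&RL&&&24&\\
&IV&$\CNOT_+$&32&\textbf{18.12}&12.80\\
\hline
2D&RL&&&20&13.89\\
&V&$\CNOT_-$&22&\textbf{13.12}&11.62\\
&VI&$\CNOT_-$&24&15.12&\textbf{10.62}\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the ``11'' chain, sequences I and II each improve both RL times at once, and together they cover both sign conventions.
Sequence III trades sequential time for a further reduction of $T_p$.
For the ``33'' chain, sequence IV gives $T_s=18.12$, or $19.12$ with the opposite sign.
Both values lie below the previous record for the more favorable ``11'' chain.

The largest gain occurs in the 2D array, where the RL search obtained no benefit from the additional bonds.
Sequence V reduces $T_s$ by $34\%$, or by $29\%$ with the opposite sign.
Sequence VI reduces $T_p$ by more than $23\%$ for either sign.

\section{Discussion of the results}
\label{sec:discussion}

The entangling mechanism is that of the FW gate~\cite{fong2011,zeuch2016}.
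Inserting swaps into the twelve-pulse network is due to Ref.~\cite{setiawan2014} and was automated in Ref.~\cite{chadwick2024}.
We claim no novelty for the cores of Table~\ref{tab:cores} taken by themselves.
Rewriting three-spin subsequences has also been considered before~\cite{heinz2025}.
Our contribution is the shortening rule~\eqref{eq:short} and the joint choice of core, qubit roles, and single-qubit pulses, which yields complete gates with the times of Table~\ref{tab:times}.

Part of the gain in $T_p$ comes from scheduling alone.
Executed in unsplit time steps, $\cC$ takes $11.5$ units, against $10.5$ in Table~\ref{tab:cores}.
This lowers the parallel time of the CZ gate of Ref.~\cite{ivanova2024} from $11.5$ to $10.5$, see Eq.~\eqref{eq:cz}.
If the same unit is subtracted from the CNOT benchmark, giving $12.89$, sequences I, III, V, and VI remain faster.
The gains in $T_s$ do not depend on scheduling.

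Sequences I and II pulse the bond $B_1B_2$ nine times.
The RL search for the ``11'' chain used seven blocks with one pulse per bond, so these sequences lay outside its search space.
The extra pulses are the price of the shorter time.
They are worthwhile when errors grow with the exchange angle or when $J$ limits the speed.
If idle times between pulses dominate, sequences with fewer pulses~\cite{chadwick2024} may be preferable.

\section{Conclusion}

We have constructed exact exchange-only CNOT sequences that are faster than the RL records in both linear arrangements and in the two-by-three array.
The sequential times are reduced by $11$--$34\%$, depending on the arrangement and the sign convention.
We have not proved that any of these times is minimal, and we have not evaluated the sequences under noise.
They provide explicit starting points for numerical optimization with more pulses than were allowed in Ref.~\cite{ivanova2024}.

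\appendix

\section{Three-spin identities}
\label{app:identities}

We describe a state with one flipped spin by its amplitudes $(u_1,u_2,\dots)$, where $u_j$ belongs to a flip at position $j$.
By Eq.~\eqref{eq:pulse}, $U_{ij}(\alpha)$ preserves $u_i+u_j$ and multiplies $u_i-u_j$ by $e^{i\pi\alpha}$.
Pulses commute with global spin rotations.
For three spins, the one-flip space contains a representative of every spin multiplet, so operator identities can be checked in this space.

\begin{lemma}
Equation~\eqref{eq:short} holds as an operator identity.
\end{lemma}
\begin{proof}
Use amplitudes on sites $2,3,4$.
Both sides fix $(1,1,1)$ and have determinant $e^{i\pi(3-\delta)}$.
It therefore suffices to compare the images of $(1,0,0)$.
On the left, $U_{34}(-\delta)$ fixes this vector, and the other three pulses give in turn
\[
\tfrac12(1-i,1+i,0),\quad \tfrac12(1-i,0,1+i),\quad \tfrac12(1,-i,1+i).
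\]
On the right, the first three pulses give
\[
(0,1,0),\quad \tfrac12(0,1+i,1-i),\quad \tfrac12(1,i,1-i).
\]
The last pulse multiplies the difference $(-1+2i)/2$ by $e^{i\pi(1-\delta)}=(-3+4i)/5$.
The new difference is $(-1-2i)/2$, and the result is again $\frac12(1,-i,1+i)$.
\end{proof}

Logical states are the three-component vectors with zero sum, for example $\ket0=(-1,1,0)/\sqrt2$ and $\ket1=(-1,-1,2)/\sqrt6$.
We write $\propto$ for equality up to a scalar factor.
On a logical qubit, the pulses on bonds 12 and 23 are proportional to
\begin{equation}
Z(\alpha)=e^{i\pi\alpha\sigma_z/2},\qquad N(\alpha)=e^{i\pi\alpha\sigma_n/2},
\end{equation}
where $\sigma_n=-(\sqrt3\sigma_x+\sigma_z)/2$.
The swaps are $P_{12}=-\sigma_z$ and $P_{23}=-\sigma_n$.
We also use the real rotation $Y(\alpha)=e^{i\pi\alpha\sigma_y/2}$.
Conjugation with $Q=P_{13}$ exchanges $Z$ and $N$ and maps $Y(\alpha)$ to $Y(-\alpha)$.
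Single-qubit gates are converted into pulses by a standard Euler decomposition.

\begin{lemma}
\label{lem:euler}
Let $W\in SU(2)$ have first row $(p,q)$, with $0<|q|<\sqrt3/2$.
Then $W=\pm Z(\alpha_3)N(\alpha_2)Z(\alpha_1)$, where $\alpha_2\in(0,1)$ and $\alpha_1,\alpha_3\in[0,2)$ are given by
\begin{align*}
\sin(\pi\alpha_2/2)&=2|q|/\sqrt3,\\
\pi\alpha_1&=\arg p+\kappa(\alpha_2)-\arg(iq)\pmod{2\pi},\\
\pi\alpha_3&=\arg p+\kappa(\alpha_2)+\arg(iq)\pmod{2\pi},
\end{align*}
with $\kappa(\alpha)=\arctan[\frac12\tan(\pi\alpha/2)]$.
Moreover, for $0<\alpha<1$ and $\xi=1+2\kappa(\alpha)/\pi$,
\begin{equation}
Z(-\alpha)=-N(\xi)Z(\alpha)N(\xi).
\label{eq:flip}
\end{equation}
\end{lemma}
\begin{proof}
Let $c$ and $s$ be the cosine and sine of $\pi\alpha_2/2$.
The first row of $Z(\alpha_3)N(\alpha_2)Z(\alpha_1)$ is
\[
\Big(e^{i\pi(\alpha_3+\alpha_1)/2}\big(c-\tfrac{i}{2}s\big),\;
-\tfrac{i\sqrt3}{2}\,s\,e^{i\pi(\alpha_3-\alpha_1)/2}\Big),
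\]
and $\arg(c-is/2)=-\kappa(\alpha_2)$.
This gives the first claim, since a shift of a duration by two changes only the overall sign.
Setting $\alpha_2=\alpha$ and $\alpha_1=\alpha_3=\xi$ gives the first row of $-N(-\alpha)$.
Conjugation with $Q$ then yields Eq.~\eqref{eq:flip}.
\end{proof}

\section{Action of the cores}
\label{app:cores}

The mechanism derived here is known~\cite{setiawan2014,zeuch2016}.
We include a proof because we need the exact control state and relative phases.
Let $a,b,c$ be the spins of one qubit, let $g$ be its gauge spin, and abbreviate $s_{ij}=U_{ij}(\frac12)$.
Define
\begin{equation}
F(x;a,b,c)=s_{xc}\,s_{bc}\,s_{xa}\,s_{xb},\qquad C=P_{bc}P_{ac}.
\end{equation}
Let $\nu$ be the logical state with amplitudes
\begin{equation}
(\nu_a,\nu_b,\nu_c)=\tfrac12(-i,-1+i,1),
\end{equation}
and let $\nu^\perp$ be the orthogonal logical state.

\begin{lemma}
\label{lem:fredkin}
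We have $F(x;a,b,c)=CK_x$, where $K_x$ preserves the spin-$\frac12$ space of $a,b,c$ and acts there as
\begin{equation}
K_x=\proj\nu\otimes1-\proj{\nu^\perp}\otimes P_{xg}.
\end{equation}
\end{lemma}
\begin{proof}
Put $V=s_{xa}s_{xb}$, $D=P_{ac}P_{xb}$, and $K_x=V^{-1}DV$.
Using $s_{ij}^{-1}=P_{ij}s_{ij}$,
\[
V^{-1}D=D\,s_{xb}^{-1}s_{bc}^{-1}=P_{ac}s_{xb}P_{bc}s_{bc}=C^{-1}s_{xc}s_{bc}.
\]
This proves $F=CK_x$.

On the total-spin-0 space of the four spins, $D$ is the identity, because it fixes every product of two singlets.
The total-spin-1 space is represented by the one-flip vectors with zero sum.
There $D=2\proj d-1$, with $d=\frac12(-1,1,-1,1)$ in the order $x,a,b,c$.
Applying $s_{xa}^{-1}$ to $d$ gives $\frac12(i,-i,-1,1)$.
Applying $s_{xb}^{-1}$ next gives $\frac12(0,-i,-1+i,1)$.

Vectors with zero sum and $u_x=0$ are logical states of $a,b,c$ multiplied by a triplet of $x$ and $g$.
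Thus $V^{-1}d$ is $\nu$ multiplied by this triplet.
It follows that $K_x$ acts on the logical qubit as $2\proj\nu-1$ when $x,g$ form a triplet, and as the identity when they form a singlet.
This is the stated operator.
\end{proof}

For a logical state $\psi$, define
\begin{equation}
\Lambda(\psi)=\proj\psi\otimes1-\proj{\psi^\perp}\otimes P_{xy}.
\end{equation}

\begin{lemma}
\label{lem:network}
The product of the twelve pulses $s_{ij}$ on the pairs
\begin{equation}
xb;\ xa,bc;\ xc;\ yc;\ yb,ca;\ ya;\ xa;\ xc,ab;\ xb,
\label{eq:network}
\end{equation}
taken in this time order, acts as $\Lambda(\nu)$ when $a,b,c$ have total spin $\frac12$.
\end{lemma}
\begin{proof}
The product is $F(x;c,a,b)F(y;b,c,a)F(x;a,b,c)$.
Conjugation with $C$ permutes the labels as $a\to b\to c\to a$, and $C^3=1$.
By Lemma~\ref{lem:fredkin} the product equals
\[
(C^3K_xC^{-2})(C^2K_yC^{-1})(CK_x)=K_xK_yK_x .
\]
The claim follows from $P_{xg}P_{yg}P_{xg}=P_{xy}$.
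\end{proof}

\begin{lemma}
\label{lem:cores}
Regard the chain sites $3,4,5$ as spins $1,2,3$ of a qubit.
On its encoded states,
\begin{gather}
\cC\propto N(1)\Lambda(\nu),\qquad \ket\nu\propto N(\tfrac12)\ket0,
\label{eq:core}\\
N(\tfrac12)\,\cC\,N(\tfrac12)\propto\Lambda(0).
\label{eq:cz}
\end{gather}
If this qubit is $B$ and the pair is $A_1,A_2$, then also $\cD\propto\cD'\propto Z(1)\,\cC\,Z(1)$.
\end{lemma}
\begin{proof}
Write $U_{ij}(1)=P_{ij}$ and $U_{ij}(\frac32)=P_{ij}s_{ij}$, and follow the spin labels through the swaps.
The first half of each core produces the pairs listed in Table~\ref{tab:cores}.
Up to the order of commuting pulses, these are the first seven pairs of Eq.~\eqref{eq:network}.
The central swap exchanges $a$ and $c$.
The second half therefore produces the first five pairs in reverse order with $a\leftrightarrow c$, which are the last five pairs of Eq.~\eqref{eq:network}.
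It also restores the initial arrangement, except that $a$ and $c$ are exchanged.
By Lemma~\ref{lem:network}, each core equals $P_{ac}\Lambda(\nu)$.

In $\cC$ the spins are ordered $b,c,a$.
Hence $P_{ac}\propto N(1)$ and $\nu=\frac12(-1+i,1,-i)\propto N(\frac12)\ket0$, which proves Eq.~\eqref{eq:core}.
Equation~\eqref{eq:cz} follows from $N(2)=-1$.
In $\cD$ and $\cD'$ the order is $c,b,a$, which differs by conjugation with $P_{12}\propto Z(1)$.
\end{proof}

When $x,y$ are spins 1 and 2 of the other qubit, $P_{xy}=-\sigma_z$, and $\Lambda(0)$ is the CZ gate.
If they belong to $A$, then $\Lambda(\pm)=\CNOT_\pm$.
These operators do not act on either gauge spin.

\section{Derivation of the sequences}
\label{app:sequences}

We now prove Theorem~\ref{th:main}.
The sequential times are the sums of the durations in Tables~\ref{tab:cores} and~\ref{tab:sequences}, with Eq.~\eqref{eq:short} inserted for $\cC_1$ and $\cC_2$.
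For the parallel times, note the idle intervals at both ends of $\cC$.
Site 1 is idle for three units, and sites 4 and 5 for at least $1.5$ units.
At a shortened end, sites 4 and 5 are idle for at least one unit.

\subsection{Sequence I}

Define $\alpha,\beta\in(0,2)$ by
\begin{equation}
e^{i\pi\alpha}=\frac{1+i\sqrt{11}}{2\sqrt3},\qquad
e^{i\pi\beta}=\frac{3(1+2i)}{1-2i\sqrt{11}},
\end{equation}
so that $\alpha=0.4068$ and $\beta=0.8048$.
The pulse $Z(\alpha)$ maps $\ket-\propto(1-\sqrt3,1+\sqrt3,-2)$ to a multiple of $(1-i\sqrt{11},3+i\sqrt{11},-4)$.
For this vector, $(u_2-u_3)/u_1=(-1+2i\sqrt{11})/3$.
The pulse $N(\beta)$ multiplies the ratio by $e^{i\pi\beta}$, giving $-(1+2i)$.
This is also the ratio for $Z(\delta)\nu=\frac12(-1,1+i,-i)$, and it determines a zero-sum vector up to a factor.

Consequently $L=Z(-\delta)N(\beta)Z(\alpha)$ satisfies $L\ket-\propto\ket\nu$.
With $W=L^{-1}N(1)$, Eq.~\eqref{eq:core} gives
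\begin{equation}
W\,\cC_1\,N(\beta)Z(\alpha)\propto L^{-1}\Lambda(\nu)L=\CNOT_-.
\end{equation}
The matrix $W=Z(-\alpha)N(-\beta)Z(\delta)N(1)$ has $p=0.5310-0.8283i$ and $q=0.1746+0.0390i$.
Lemma~\ref{lem:euler} yields the closing durations $1.1450$, $0.1325$, $0.2849$, with sum $1.5624$.
The pulse $N(\beta)$ fits into the idle interval of sites 4 and 5.
Hence
\begin{align*}
T_s&=15-\delta+\alpha+\beta+1.5624=17.479,\\
T_p&=11-\delta+\alpha+1.5624=12.674.
\end{align*}

\subsection{Sequence II}

Take $L=N(\frac12)Y(\frac12)$.
Since $Y(-\frac12)\ket0=\ket+$, Eq.~\eqref{eq:cz} gives
\begin{equation}
L^T\cC L\propto Y(-\tfrac12)\Lambda(0)Y(\tfrac12)=\CNOT_+ .
\end{equation}
Write $L=WN(\frac12)$, with
\[
W=N(\tfrac12)Y(\tfrac12)N(-\tfrac12)=\frac{2+i(\sqrt3\sigma_z-\sigma_x)}{2\sqrt2}.
\]
Lemma~\ref{lem:euler} gives $\pi\alpha_2=\arccos\frac23$ and
\[
\pi\alpha_1=\pi\alpha_3=\arctan\frac{\sqrt3}{2}+\arctan\frac1{2\sqrt5}.
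\]
The four pulses of $L$ take $1.3621$ units.
Adding them at both ends of $\cC$ gives $T_s=17.724$ and $T_p=13.224$.

\subsection{Sequence III}

Here the pair belongs to $B$.
By Eq.~\eqref{eq:cz}, the core together with the two pulses on $A$ is $\proj0_A\otimes1+\proj1_A\otimes\sigma_z$.
Define $\alpha=0.3041$ and $\beta=1.3918$ by
\begin{equation}
e^{i\pi\alpha}=\frac{1+i\sqrt2}{\sqrt3},\qquad
e^{i\pi\beta}=-\frac{1+2\sqrt2\,i}{3}.
\end{equation}
The pulse $Z(\alpha)$ maps $\ket+\propto(-1-\sqrt3,\sqrt3-1,2)$ to a multiple of $(-2-i\sqrt2,i\sqrt2,2)$.
For this vector $(u_2+u_3)/(u_2-u_3)=e^{i\pi\beta}$, so $N(\beta)$ removes the third amplitude.
Thus $L=N(\beta)Z(\alpha)$ satisfies $L\ket+\propto\ket0$ and $L^{-1}\sigma_zL=\sigma_x$.
Applying $L$ to $B$ before the core and $L^{-1}$ after it gives $\CNOT_+$.
By Eq.~\eqref{eq:flip},
\begin{equation}
L^{-1}\propto N(\xi)\,Z(\alpha)\,N(2+\xi-\beta),\qquad \xi=1.1612.
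\end{equation}

The pulses $N(\beta)$ and $N(2+\xi-\beta)$ act on $B_2B_3$ and are shorter than three units.
They run while site 1 is idle.
The two pulses on $A$ run while sites 4 and 5 are idle.
Therefore
\begin{align*}
T_p&=10.5+2\alpha+\xi=12.269,\\
T_s&=18+2\alpha+2\xi=20.931.
\end{align*}

\subsection{Sequence IV}

Sites $3,4,5$ are now $A_3,A_2,A_1$, so $Z$ and $N$ exchange their roles on $A$.
We have $\cC_2\propto N(-\delta)\,\cC\,N(-\delta)$.
Equation~\eqref{eq:cz} becomes $Z(\frac12)\,\cC\,Z(\frac12)\propto\Lambda(\chi)$, where $\ket\chi=Q\ket0$ is the $+1$ eigenvector of $\sigma_n$.
Note that
\[
\ket\chi\propto Y(-\tfrac13)\ket1\propto Y(\tfrac16)\ket- .
\]
Choose
\begin{align}
L_A&=N(\delta)Z(\tfrac12)Y(-\tfrac13)Z(-\tfrac12),\\
L_B&=N(\tfrac12)Y(\tfrac16).
\end{align}
Then
\begin{align*}
L_A^T\,\cC_2\,L_A&\propto Z(-\tfrac12)\Lambda(1)Z(-\tfrac12)\\
&\propto\proj0_A\otimes P_{xy}+\proj1_A\otimes1 .
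\end{align*}
On $B$ we have $P_{xy}=-\sigma_n$ and $Y(-\frac16)\sigma_nY(\frac16)=-\sigma_x$.
It follows that
\[
L_B^TP_{xy}L_B=-i,\qquad L_B^TL_B=-i\sigma_x ,
\]
so the full sequence is $\CNOT_+$.

The first row of $L_A$ is given by
\[
p=\frac{\sqrt3\,(3-i)}{4\sqrt5},\qquad q=-\frac{1+7i}{4\sqrt5}.
\]
Lemma~\ref{lem:euler} yields $0.2105$, $0.7323$, $0.1201$, with sum $1.0629$.
For $B$ we apply the lemma to $QL_BQ=Z(\frac12)Y(-\frac16)$, which has
\[
p=e^{i\pi/4}\cos\tfrac\pi{12},\qquad q=-e^{i\pi/4}\sin\tfrac\pi{12}.
\]
After exchanging the two bonds we obtain $0.5494$, $0.1932$, $0.0494$, with sum $0.7921$.

The first two pulses on $A$ take $0.9428$ units, during which $L_B$ is completed.
The third pulse on $A$ overlaps with the first pulse of the core.
The closing pulses are scheduled symmetrically.
Hence
\begin{align*}
T_s&=15-2\delta+2(1.0629+0.7921)=18.120,\\
T_p&=11.5-2\delta+2(0.9428)=12.795.
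\end{align*}

\subsection{Sequences V and VI}

Take $L=Z(1)N(\frac12)Y(-\frac12)$.
Since $Y(\frac12)\ket0=\ket-$, Lemma~\ref{lem:cores} gives
\begin{equation}
L^T\cD L\propto Y(\tfrac12)\Lambda(0)Y(-\tfrac12)=\CNOT_-,
\end{equation}
and the same holds for $\cD'$.
The first row of $L$ is given by
\[
p=\frac{\sqrt3+1+2i}{4},\qquad q=\frac{\sqrt3-1-2i}{4}.
\]
Lemma~\ref{lem:euler} yields $0.2078$, $0.4215$, $0.4311$, with sum $1.0604$.
Adding this at both ends gives $(T_s,T_p)=(13.121,11.621)$ for $\cD$ and $(15.121,10.621)$ for $\cD'$.

\subsection{The opposite sign}

A swap on $A_1A_2$ is proportional to $\sigma_z$ on $A$ and interchanges $\CNOT_+$ and $\CNOT_-$.
Appending it increases $T_s$ by one.
In sequences I, II, III, V, and VI, qubit $A$ is idle for more than one unit after the core has ended, while the closing pulses act on $B$.
The swap fits into this interval, so $T_p$ is unchanged.
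This completes the proof of Theorem~\ref{th:main}.

\end{document}
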